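\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newenvironment{pf}{\noindent{\sc Proof. }}{{\hfill$\Box$}\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}
  {{\hfill$\Box$}\par\medskip}

\newcommand{\py}{\mathbf{P}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\dof}{\bfseries\boldmath}

\title{Poisson Trees from Smallest Covering Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holroyd and Peres showed that the points of a Poisson process in $\rd$ can
be joined into a one-ended tree, and into a doubly infinite path, by
deterministic rules that commute with isometries. We give a short proof with
an explicit rule: each point receives a ball, and is joined to the center of
the smallest other ball that covers it. The proof rests on the triangle
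inequality, on ergodicity, and on the fact that the closest pair of Poisson
points on a torus has a uniformly distributed location. With another choice
of radii, the same rule applies to any invariant point process in $\rd$
whose inter-point distances are distinct.
\end{abstract}

\section{Introduction}
\label{intro}

All point processes in this note are simple, have finitely many points in
each bounded set, and have laws invariant under the isometries of $\rd$,
where $d\geq 1$. We write $[M]$ for the set of points of a process $M$, and
call its elements {\dof $M$-points}. A {\dof factor graph} of $M$ is a graph
on $[M]$ produced from $[M]$ by a deterministic measurable rule that
commutes with isometries. A tree is {\dof one-ended} if exactly one infinite
self-avoiding path starts from each vertex, and {\dof locally finite} if all
its degrees are finite. Let $B(x,r)$ be the open Euclidean ball with center
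$x$ and radius $r$, and put $B(r)=B(0,r)$.

Our purpose is to give a simpler proof of the main theorem of Holroyd and
Peres \cite{hp}.

\begin{thm}
\label{tree}
For every $d\geq 1$, a homogeneous Poisson process $M$ on $\rd$ admits
factor graphs $G$ and $H$ such that almost surely
\begin{itemize}
\item[(i)] $G$ is a locally finite one-ended tree;
\item[(ii)] $H$ is a directed doubly infinite path, that is, a copy of
$\mathbb{Z}$ with the edges $n\to n+1$.
\end{itemize}
\end{thm}

Here is the tree. Let $\rho_1(x)$ and $\rho_2(x)$ be the distances from the
$M$-point $x$ to its nearest and second nearest neighbors. Call $x$
{\dof better} than $y$ if $(\rho_1(x),\rho_2(x))$ is lexicographically
smaller than $(\rho_1(y),\rho_2(y))$, and set
\begin{equation}
\label{radius}
R(x)=\tfrac13\times(\text{distance from $x$ to the nearest better
$M$-point}).
\end{equation}
{\em Join each $x$ to the center of the smallest ball $B(y,R(y))$, with
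$y\in[M]\setminus\{x\}$, that contains $x$.} This rule does not depend on
the dimension or the intensity, and it also commutes with dilations.

The method is not confined to the Poisson process. As in \cite{hp}, call $M$
{\dof non-equidistant} if almost surely no two different pairs of $M$-points
are the same distance apart.

\begin{thm}
\label{general}
Let $M$ be an almost surely non-empty, non-equidistant point process on
$\rd$. Then both conclusions of Theorem \ref{tree} hold for $M$, and some
factor graph of $M$ is almost surely a perfect matching.
\end{thm}

Theorem \ref{general} is also known: the matching is due to Holroyd and
Peres \cite{hp}, and the tree and path to Tim\'ar \cite{timar}. We do not
treat the results of \cite{hp} on non-Euclidean spaces.

The problem originates with Ferrari, Landim and Thorisson \cite{flt}, who
found a tree commuting with translations for $d\leq 3$. The proofs in
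\cite{hp} and \cite{timar} share a plan. Space is cut at a sequence of
scales, and the probabilities that a fixed ball is cut are shown to be
summable. Superimposing the cuts gives nested partitions, and these are
turned into a tree by electing leaders. The mass transport principle then
shows that degrees are finite. In \cite{hp} the cuts are spheres around
close pairs of points, with parameters tuned to satisfy two opposing
estimates. In \cite{timar} they are the boundaries of the Voronoi cells of
separated subsets, controlled by a surface-to-volume inequality and further
mass transports. Mellick \cite{mellick} treats amenable groups by appealing
to the Ornstein--Weiss theorem.

The present proof of Theorem \ref{tree} has no sequence of scales, no
partitions, no boundary estimate and no mass transport. A deterministic
argument shows that the descendants of $y$ include all points within
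$\frac12R(y)$ of $y$, and none beyond $\frac32R(y)$. So it does not matter
how often a given set is cut, provided that it lies well inside a ball
{\em once}. By ergodicity, any fixed positive lower bound on the probability
of this is enough, and symmetry supplies one.

Several ingredients have precedents. The closest relative of Lemma
\ref{balls} that we know is the hierarchical tiling of $\mathbb{Z}^d$ of
Holroyd, Schramm and Wilson \cite{hsw}, which uses independent labels to
build a tree of tiles from well-separated balls of radii $13^j$. Such
hierarchies are called toasts in descriptive combinatorics
\cite{cm},\cite{gr}. Trapping a set of descendants between two balls is
familiar from Christ's dyadic cubes \cite{christ}, and the distance to the
nearest better point is used in cluster analysis \cite{rl}. Close pairs as
landmarks, and second neighbors for breaking ties, both appear in \cite{hp}.
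The passage from a tree to a path is the depth-first search of
\cite{flt},\cite{hp}. Our contribution is the rule above and its short
analysis.

Section \ref{secpoisson} contains the whole proof of Theorem \ref{tree}, and
Section \ref{secgeneral} proves Theorem \ref{general}.

\medskip
{\noindent\bf Standard facts.} We use two textbook properties of the Poisson
process (see \cite{mr}, Chapters 1 and 2). First, it is ergodic: every
translation-invariant event has probability $0$ or $1$. Second, given the
number of points in a cube, these points are independent and uniform. Since
spheres have volume zero, the second property implies that the process is
non-equidistant, and that the same is true when a cube is given the metric
of a flat torus. All our rules consist of countably many operations on
inter-point distances, so they are measurable and commute with isometries.

\section{The Poisson Tree}
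\label{secpoisson}

The first lemma involves no randomness.

\begin{lemma}
\label{balls}
Let $V\subseteq\rd$ have finitely many points in each bounded set, and let
$R:V\to(0,\infty)$ satisfy
\begin{itemize}
\item[(a)] $\|x-y\|\geq 3\min\{R(x),R(y)\}$ for all distinct $x,y\in V$;
\item[(b)] every bounded subset of $\rd$ lies in $B(y,R(y)/2)$ for some
$y\in V$.
\end{itemize}
Then for each $x\in V$ there is a unique smallest ball $B(y,R(y))$ with
$y\in V\setminus\{x\}$ that contains $x$. Call its center the {\dof parent}
$p(x)$. The edges $\{x,p(x)\}$ form a locally finite one-ended tree on $V$.
\end{lemma}

\begin{pf}
Some such ball contains $x$, by (b) applied to $B(x,R(x))$. Only finitely
many have radius at most $t$, since their centers lie in $B(x,t)$, and no
two have the same radius, by (a). Thus $p(x)$ is well defined.

By (a), if $x\neq y$ and $x\in B(y,R(y))$ then $R(x)<R(y)/3$. In particular,
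radii more than triple at each step of the sequence $x,p(x),p(p(x)),\ldots$.
Call its terms the {\dof ancestors} of $x$, and call $x$ a {\dof descendant}
of each of them. Each step is shorter than the radius of the point it leads
to, so
\begin{equation}
\label{outer}
\|x-z\|\leq\bigl(1+\tfrac13+\tfrac19+\cdots\bigr)R(z)=\tfrac32R(z)
\qquad\text{for every ancestor $z$ of $x$.}
\end{equation}
Hence each point has finitely many descendants.

Next we show that {\em every point $x$ of $V$ in $B(y,R(y)/2)$ is a
descendant of $y$}. Since $R(x)\leq R(y)$, there is a last ancestor $z$ of
$x$ with $R(z)\leq R(y)$. Suppose that $z\neq y$. Then (\ref{outer}) and (a)
give $\|x-z\|\leq\frac12\|z-y\|$, so by the triangle inequality
\[
\|z-y\|\leq 2\|x-y\|<R(y).
\]
The ball of $y$ therefore contains $z$, whence $R(p(z))\leq R(y)$, contrary
to the choice of $z$. So $z=y$.

By (b), any finitely many points now have a common ancestor, and the graph
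is connected. It has no cycle, because the vertex of least radius on a cycle
would have two parents. Degrees are finite because sets of descendants are
finite. Lastly, a self-avoiding path that steps from a parent to a child can
only continue to further children, and so is finite. The only infinite
self-avoiding path from $x$ is thus the sequence of its ancestors.
\end{pf}

We record two simple observations about a point process $M$. The first is
that
\begin{equation}
\label{none}
\parbox{0.82\textwidth}{\em a rule that commutes with translations and
selects at most one $M$-point almost surely selects none.}
\end{equation}
Indeed, the events that a point is selected in $u+[0,1)^d$, for
$u\in\mathbb{Z}^d$, are disjoint and equally likely.

The second is that if $M$ is non-equidistant and has infinitely many points,
then ``better'' is a total order. For if $x\neq y$ and
$\rho_i(x)=\rho_i(y)$, then this distance must be realized by the pair
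$\{x,y\}$. That cannot happen for both $i=1$ and $i=2$, since
$\rho_1(x)<\rho_2(x)$.

\begin{lemma}
\label{path}
Let $M$ be non-equidistant. Suppose that a rule commuting with isometries
assigns radii to the $M$-points so that (a) and (b) hold almost surely. Then
both conclusions of Theorem \ref{tree} hold for $M$.
\end{lemma}

\begin{pf}
Lemma \ref{balls} provides the tree. List the descendants of each point $y$,
by induction on their number, as follows: write $y$, and then the lists of
its children, taking better children first. The list of a point is a block
of consecutive entries in the list of each of its ancestors. As any finitely
many points have a common ancestor, the lists together define a total order
on $[M]$ with finitely many points between any two. By (\ref{none}) there is
almost surely no first point and no last point, so the order is isomorphic
to that of $\mathbb{Z}$. Direct an edge from each point to its successor.
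\end{pf}

\begin{pfof}{Theorem \ref{tree}}
We check that the radii (\ref{radius}) satisfy (a) and (b). Almost surely
$M$ has arbitrarily close pairs, so there is no best point, and
$0<R(x)<\infty$ for all $x$. If $y$ is better than $x$ then
$\|x-y\|\geq 3R(x)$, which gives (a). Let
\[
E_r=\{B(r)\subseteq B(y,R(y)/2)\text{ for some $M$-point }y\}.
\]
As $r\to\infty$ these events decrease to the translation-invariant event
that (b) holds. By ergodicity, it suffices to bound $\py[E_r]$ away from
zero for $r\geq 1$.

Identify opposite faces of the cube $Q=[-21r,21r)^d$. The $M$-points in $Q$
then form a Poisson process on a torus. Let $A$ be the event that some two
of them are at torus distance less than $1$. On $A$, let $\{y,y'\}$ be the
almost surely unique closest pair on the torus, and let $m$ be its midpoint
there. The law of the process and the event $A$ are invariant under
translations of the torus, so given $A$, the point $m$ is uniform on $Q$.
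Hence
\[
\py[A,\ m\in B(r)]\ \geq\
\py[B(1/2)\text{ contains at least two $M$-points}]\times
\frac{\operatorname{vol}B(1)}{42^d},
\]
and the right side is positive and does not depend on $r$.

Suppose that the event on the left occurs. Then $y,y'\in B(2r)$, and their
torus distance equals $\delta=\|y-y'\|<1$. Any other $M$-point $z$ in
$B(20r)$ has $\rho_1(z)>\delta$; otherwise $z$ and its nearest neighbor
would be a second pair in $Q$ at torus distance at most $\delta$. So the
better of $y,y'$, say $y$, is the best $M$-point in $B(20r)$. Consequently
$R(y)\geq(20r-2r)/3=6r$, and
\[
B(r)\subseteq B(y,3r)\subseteq B(y,R(y)/2).
\]
Thus $E_r$ occurs. This proves (b), and Lemma \ref{path} completes the
proof.
\end{pfof}

\section{General Processes and Matchings}
\label{secgeneral}

For a general process the torus is not available, and we take the radii from
a sequence of greedily chosen separated sets instead. The greedy selection
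is a standard device from \cite{kst}; a related one is used in \cite{timar}.
The final pairing follows the idea of \cite{hp}.

\begin{pfof}{Theorem \ref{general}}
The set $[M]$ is almost surely infinite, since otherwise selecting its
lexicographically first point would contradict (\ref{none}). The labels
$\ell(x)=(\rho_1(x),\rho_2(x))$ are therefore defined and distinct. Fix a
countable base $J_1,J_2,\ldots$ of open sets of $\mathbb{R}^2$.

Put $N_0=[M]$. For $k\geq 1$, choose $N_k\subseteq N_{k-1}$ in steps
$i=1,2,\ldots$ as follows. At step $i$, accept each $x\in N_{k-1}$ with
$\ell(x)\in J_i$, unless some other point of $N_{k-1}\cap B(x,2^k)$ was
accepted at an earlier step or has its label in $J_i$. Distinct points of
$N_k$ are then at least $2^k$ apart. For each $x\in N_{k-1}$, some $J_i$
contains $\ell(x)$ and the label of no other point in $B(x,2^k)$. By the end
of that step, a point of $B(x,2^k)$ has been accepted. It follows that every
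$M$-point is within $2+4+\cdots+2^k<2^{k+1}$ of a point of $N_k$.

At most one point belongs to all the $N_k$, so almost surely none does, by
(\ref{none}). For $x\in N_k\setminus N_{k+1}$, let $R(x)$ be one third of
the distance from $x$ to $N_k\setminus\{x\}$. Then (a) holds, and
$R\geq 2^k/3$ on $N_k$ for $k\geq 1$.

Define $E_r$ as before, and take $r=2^k/12$. If $N_k$ has a point $y$ in
$B(r)$, then $R(y)/2\geq 2r$, so $E_r$ occurs. For large $k$, with
probability at least $1/2$ there is an $M$-point in $B(2^k)$, and hence a
point of $N_k$ in $B(3\cdot2^k)=B(36r)$. This ball is covered by $n$
translates of $B(r)$, with $n$ depending only on $d$, so invariance gives
$\py[E_r]\geq 1/(2n)$. Therefore (b) has positive probability. If it also
failed with positive probability, we could condition $M$ on its failure,
which is an isometry-invariant event. The conditioned process would satisfy
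the hypotheses of the theorem, yet give (b) probability zero. This is
impossible, because the rule for $R$ does not depend on the law of $M$. So
(b) holds almost surely, and Lemma \ref{path} gives the tree and the path.

To obtain the matching, treat each vertex $y$ of the tree after its
children: pair off the still unmatched descendants of $y$, from best to
worst, until at most one is left. Any two points have a common ancestor, so
at most one $M$-point stays unmatched forever. By (\ref{none}), almost
surely none does.
\end{pfof}

Non-equidistance served here only to provide distinct labels. The proof
therefore applies to any process whose points can be given distinct real
labels by a rule commuting with isometries, which is the hypothesis of
\cite{timar}.

\section{Open Problems}

\begin{itemize}
\item
In the Poisson tree defined by (\ref{radius}), what is the tail behavior of
the distance from a typical point to its parent?
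\item
Suppose that each Poisson point is simply joined to the nearest better
point. Is the result a one-ended tree in every dimension, and if so, is
there an equally short proof?
\end{itemize}

\end{document}
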